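\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ue}{u^\eps}
\newcommand{\oue}{\bar u^\eps}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1:} (#2)\\}

\title{Optimal Uniform-in-Time Estimates and Metastability\\ for a Radiative Gas Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare Hamer's radiating gas model with parameter $\eps$ to the Burgers equation with viscosity $\eps$. For classical solutions of small oscillation, Rohde and Viorel bounded the $L^1$-distance between the two by $C\eps^{1/2}(1+t)^{1/4}$. We prove the bound $C\eps|u_0|_{BV}$, with an absolute constant, for all times and for entropy solutions of any size. The order $\eps$ is attained by every non-zero integrable $BV$-datum. For compactly supported data we then show that the radiative solution stays within $Ct^{-1/2}$ of a single diffusive $N$-wave, uniformly in $\eps$ and with no upper limit on $t$. This rate is optimal too, and it yields the precise exponential time scale on which the $N$-wave loses its mass.
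\end{abstract}

\section{Introduction}
Hamer's model \cite{Hamer} for nonlinear sound waves in a radiating gas couples a state variable $\oue$ to a radiative flux $\bar q^\eps$. With $f(u)=u^2/2$ and $\eps\in(0,1]$, its hyperbolically scaled form is
\begin{equation}\label{rad}
\oue_t+f(\oue)_x=\eps\bar q^\eps_x,\quad -\eps^2\bar q^\eps_{xx}+\bar q^\eps=\oue_x\quad\text{in }\R\times(0,\infty),\qquad \oue(\cdot,0)=u_0 .
\end{equation}
For $\eps=0$ this is the inviscid Burgers equation. It has the sharp $N$-wave solutions
\[
N_{p,q}(x,t)=\begin{cases}x/t&:\ -\sqrt{2pt}<x<\sqrt{2qt},\\0&:\ \text{elsewhere},\end{cases}\qquad(p,q\ge0),
\]
and its entropy solution with compactly supported datum $u_0$ approaches $N_{p_0,q_0}$, where
\begin{equation}\label{pq}
p_0=-\inf_{x}\int_{-\infty}^xu_0\dd y,\qquad q_0=\sup_x\int_x^\infty u_0\dd y .
\end{equation}
Keeping the term of first order in $\eps$ in \eqref{rad} gives the viscous Burgers problem
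\begin{equation}\label{visc}
\ue_t+f(\ue)_x=\eps\ue_{xx}\quad\text{in }\R\times(0,\infty),\qquad\ue(\cdot,0)=u_0 .
\end{equation}
Here $N$-waves are only metastable. The solution follows a so-called diffusive $N$-wave for an exponentially long time and ends as a diffusion wave \cite{KT,BW}.

Rohde and Viorel \cite{RV} found the same phenomenon in \eqref{rad}. Their central estimate is
\begin{equation}\label{old}
\|(\ue-\oue)(t)\|_{L^1(\R)}\le C(u_0)\,\eps^{1/2}(1+t)^{1/4}.
\end{equation}
It is proved for classical solutions, and requires among other things that $u_0$ is $C^1$ with oscillation below $1/2$. Combining it with the inviscid asymptotics for compactly supported data, they show that $\oue$ is within $\mathcal O(\eps^{1/4})$ of $N_{p_0,q_0}$ at time $\eps^{-1}$, and within $\mathcal O(\eps^{1/4})$ of a diffusive $N$-wave on an exponentially long interval afterwards. They leave the optimality of these bounds open.

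This paper determines the optimal rates. Section \ref{sec:burgers} prepares the necessary facts on \eqref{visc}. Our first main result, Theorem \ref{thm:main} in Section \ref{sec:uniform}, replaces \eqref{old} by
\[
\sup_{t\ge0}\|(\ue-\oue)(t)\|_{L^1(\R)}\le C\eps\,|u_0|_{BV}
\]
with an absolute constant $C$. No smallness, smoothness or decay of $u_0$ is needed, so $\oue$ may contain shocks. Theorem \ref{thm:lower} gives the matching lower bound. The second main result, Theorem \ref{thm:meta} in Section \ref{sec:meta}, bounds the distance from $\oue$ to one fixed diffusive $N$-wave by $Ct^{-1/2}$ for all $t\ge2$, uniformly in $\eps$. At $t=\eps^{-1}$ the rate $\eps^{1/4}$ of \cite{RV} thus becomes $\eps^{1/2}$, which cannot be improved (Corollary \ref{cor} and Remark \ref{rem:sharp}).

The main obstacle is that a viscous shock of fixed strength leaves a residual of order one in $L^1$ when it is inserted into \eqref{rad}. One therefore cannot just integrate the norm of the residual in time. We interpolate between the two equations and test the derivative along the interpolation against an adjoint solution, as in Evans' method \cite{Evans} (see also \cite{Tadmor}, and \cite{FPS} for nonlocal operators). The new ingredient is a bound for the resulting bilinear term which uses only Oleinik's one-sided condition on the drift. It comes from a convex--concave functional. The idea is borrowed from Bellman function proofs of bilinear estimates \cite{DV}, and the Taylor remainders that measure the dissipation are those of Hardy--Stein identities \cite{BBL}.

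Several other works are related. The final asymptotic state of \eqref{rad} for fixed $\eps$ is studied in \cite{Serre,Laurencot,DFL}, and recent multidimensional decay results are in \cite{CS}. Rates for the inviscid limit go back to \cite{ST}. General estimates for the dependence on the diffusion operator, which grow in time, are given in \cite{KU,ACJ}. For \eqref{visc} with fixed viscosity, asymptotic profiles are selected by matching moments of the Cole--Hopf transform in \cite{KN,Yan}, and we use the same selection in Lemma \ref{lem:visc}.

\medskip
\noindent\textbf{Notations.} We write $u(t)=u(\cdot,t)$, $\|\cdot\|_p$ for the norm of $L^p(\R)$, $|\cdot|_{BV}$ for the total variation on $\R$, and $x_\pm=\max\{\pm x,0\}$. Functions in $BV(\R)$ have finite total variation but need not be integrable. The constants hidden in $\lesssim$ may depend on $u_0$, but never on $\eps$, $x$ or the time variables.

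\section{The inviscid and the viscous Burgers problem}\label{sec:burgers}
The three lemmas of this section rest on the Cole--Hopf formula. Their proofs are given in the appendix.

\subsection{Sharp and diffusive $N$-waves}
Let $G(x,t)=(4\pi\eps t)^{-1/2}e^{-x^2/4\eps t}$. If $\Theta=G(t)*\mu$ for a positive measure $\mu$ of at most exponential growth, then $v=-2\eps\partial_x\ln\Theta$ solves the viscous Burgers equation, and
\begin{equation}\label{CH}
v=\frac{x-\operatorname{mean}(\mu_x)}t,\qquad v_x=\frac1t-\frac{\operatorname{Var}(\mu_x)}{2\eps t^2}\le\frac1t .
\end{equation}
Here $\mu_x$ is the probability measure proportional to $G(x-z,t)\dd\mu(z)$. For $p,q\in\R$ and $\tau>0$ put
\[
\tilde\Theta_1=e^{-p/2\eps}\int_x^\infty G(y,t)\dd y,\qquad\tilde\Theta_2=\sqrt{4\pi\eps\tau}\,G,\qquad\tilde\Theta_3=e^{-q/2\eps}\int_{-\infty}^xG(y,t)\dd y .
\]
The diffusive $N$-waves of \cite{KT}, parametrized as in the appendix of \cite{RV}, are
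\[
N^\eps_{p,q}(x,t;\tau)=-2\eps\,\partial_x\ln\tilde\Theta,\qquad\tilde\Theta=\tilde\Theta_1+\tilde\Theta_2+\tilde\Theta_3 .
\]
By \eqref{CH}, the functions $\tilde v_i=-2\eps\partial_x\ln\tilde\Theta_i$ satisfy $\tilde v_1>\tilde v_2=x/t>\tilde v_3$. We have
\begin{equation}\label{S}
N^\eps_{p,q}=S\Big(\frac{\tilde\Theta_1}{\tilde\Theta_2},\frac{\tilde\Theta_3}{\tilde\Theta_2}\Big),\qquad S(\alpha,\beta)=\frac{\alpha\tilde v_1+\tilde v_2+\beta\tilde v_3}{\alpha+1+\beta},
\end{equation}
and $S$ increases in $\alpha$ and decreases in $\beta$. So $N^\eps_{p,q}$ decreases in $p$ and increases in $q$. Since its integral is $q-p$,
\begin{equation}\label{lip}
\|(N^\eps_{p,q}-N^\eps_{p',q'})(t;\tau)\|_1\le|p-p'|+|q-q'| .
\end{equation}
For sharp $N$-waves the same holds with equality. Multiplying $\tilde\Theta$ by $\sqrt{\tau'/\tau}$ shows that
\begin{equation}\label{shift}
N^\eps_{p,q}(t;\tau)=N^\eps_{p-l,q-l}(t;\tau')\qquad\text{for }l=\eps\ln(\tau'/\tau).
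\end{equation}
The first lemma is an $L^1$-version of the classical logarithmic decay of the lobes \cite[Chapter 4]{Whitham}.

\begin{lemma}[Distance between diffusive and sharp $N$-waves]\label{lem:sharp}
Let $t,\tau>0$ and $l=\min\{\eps\ln(t/\tau),p,q\}$. With $C$ depending only on $|p-q|$,
\[
\|N^\eps_{p,q}(t;\tau)-N_{p-l,q-l}(t)\|_1\le C\eps\ln(2/\eps).
\]
\end{lemma}

\subsection{The viscous Burgers problem}\label{sec:visc}
Let $u_0\in BV(\R)$ be supported in $[-R,R]$. The Lipschitz function $U_0(x)=p_0+\int_{-\infty}^xu_0\dd y$ has minimum $0$. It equals $p_0$ for $x\le-R$ and $q_0$ for $x\ge R$. For a positive measure $\mu$ on $[-R,R]$ of mass $0<A\lesssim1$ we set
\[
\Theta_1=e^{-p_0/2\eps}\int_{x+R}^\infty G(y,t)\dd y,\qquad\Theta_2=G(t)*\mu,\qquad\Theta_3=e^{-q_0/2\eps}\int_{-\infty}^{x-R}G(y,t)\dd y,
\]
and $\Theta=\Theta_1+\Theta_2+\Theta_3$, $\omega_i=\Theta_i/\Theta$, $v=-2\eps\partial_x\ln\Theta$. We have $v=\ue$ for the choice
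\begin{equation}\label{mu}
\mathrm d\mu=e^{-U_0/2\eps}\mathbf 1_{[-R,R]}\dd x,\qquad\text{for which}\quad\eps\lesssim A\le2R .
\end{equation}
The functions $v_i=-2\eps\partial_x\ln\Theta_i$ are again ordered, $v=\sum\omega_iv_i$, and $2\eps\partial_x\omega_i=\omega_i(v-v_i)$. Hence $\omega_1$ decreases and $\omega_3$ increases in $x$, and $|\omega_2(t)|_{BV}\le2$.

\begin{lemma}[Time asymptotics for \eqref{visc}]\label{lem:visc}
For $t\ge1$ and $\tau=A^2/(4\pi\eps)$ we have $\|v(t)-N^\eps_{p_0,q_0}(t;\tau)\|_1\lesssim t^{-1/2}$.
\end{lemma}

A relative perturbation $g$ of $\Theta$ at time $s$ evolves under the heat equation into
\[
\cP_{s,t}g=\frac{G(t-s)*(g\,\Theta(s))}{\Theta(t)} .
\]
To leading order its only effect is to change the mass $A$.

\begin{lemma}[Localized perturbations]\label{lem:pert}
\begin{enumerate}
\item[(i)] For $s\ge1$ and $g\in L^1(\R)\cap L^\infty(\R)$ there is a number $a$ with $|a|\le\|g\|_\infty$ such that
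\[
|\cP_{s,t}g-a\,\omega_2(t)|_{BV}\lesssim\frac{\|g\|_1+\|g\|_\infty}{\eps\sqrt t}\qquad\text{for all }t\ge2s .
\]
\item[(ii)] If $\min\{p_0,q_0\}\lesssim\eps$, then $|\omega_2(t)|_{BV}\lesssim1/(\eps\sqrt t)$ for $t\ge1$.
\end{enumerate}
\end{lemma}

\section{The radiative gas model}
\subsection{Preliminaries on the radiative gas model}
Let $K(x)=\frac12e^{-|x|}$ and $K_\eps=\eps^{-1}K(\cdot/\eps)$, so that $K_\eps*u-u=\eps^2K_\eps*u_{xx}$. Consider the problems
\begin{equation}\label{theta}
u_t+f(u)_x=\cL_\theta u:=(1-\theta)\eps u_{xx}+\frac\theta\eps(K_\eps*u-u),\qquad u(0)=u_0,\qquad0\le\theta\le1 .
\end{equation}
The case $\theta=0$ is \eqref{visc}, and $\theta=1$ is \eqref{rad} with $\bar q^\eps$ eliminated. Note that $\cL_\theta x^2=2\eps$ for every $\theta$. We use the Kruzhkov theory for \eqref{rad} from \cite{LM,Serre,ST} in the following form.

\begin{theorem}[Properties of $\oue$]\label{thm:wp}
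For $u_0\in L^\infty(\R)$, problem \eqref{rad} has a unique bounded entropy solution $\oue\in C([0,\infty);L^1_{loc}(\R))$. The solution operators form a semigroup. They contract $L^1$-distances, do not increase $\|\cdot\|_\infty$ or $|\cdot|_{BV}$, conserve the mass of integrable data, and are continuous under bounded $L^1_{loc}$-convergence.
\end{theorem}

The same is classical for \eqref{visc}. If $u_0'\in C_0^\infty(\R)$ and $\theta<1$, then \eqref{theta} is a uniformly parabolic equation with a bounded nonlocal term and a maximum principle. It has a global smooth solution $u^\theta$ which is differentiable in $\theta$. Moreover $u^\theta-u_0$ is a Schwartz function of $x$, locally uniformly in $(t,\theta)$. With $b=f'(u^\theta)$, the derivative $w=u^\theta_x$ solves
\begin{equation}\label{FP}
w_t+(bw)_x=\cL_\theta w .
\end{equation}
Regarded as a linear equation, \eqref{FP} preserves positivity and mass and is an $L^1$-contraction. Since $b_x=w$, comparison with $1/t$ is also available. Thus
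\begin{equation}\label{ole}
\|w(t)\|_1\le|u_0|_{BV},\qquad b_x\le1/t .
\end{equation}
The first bound gives compactness, and limits as $\theta\to1$ satisfy the entropy inequalities. Hence $u^\theta(t)\to\oue(t)$ in $L^1_{loc}$ for each $t$. By approximation, $\oue_x\le1/t$ for all bounded data.

The next lemma is needed only in Section \ref{sec:meta}. Its first part is proved in \cite{RV} for classical solutions.

\begin{lemma}[Time asymptotics and tails for \eqref{rad}]\label{lem:decay}
Let $u_0\in BV(\R)$ have compact support. Then $|\oue(t)|_{BV}\lesssim t^{-1/2}$ for $t\ge1$. Moreover, there is $R'$ independent of $\eps$ such that
\[
\int_{|x|>r}\big(|\ue|+|\oue|\big)(x,1)\dd x\lesssim e^{-(r-R')/2\eps}\qquad(r\ge0).
\]
\end{lemma}
\begin{proof}See Appendix \ref{app}.\end{proof}

\subsection{Distance to the viscous Burgers solution for all times}\label{sec:uniform}

\begin{theorem}[Uniform $L^1$-distance between $\ue$ and $\oue$]\label{thm:main}
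There is an absolute constant $C$ such that, for all $u_0\in L^\infty(\R)$ and all $\eps>0$,
\[
\sup_{t\ge0}\|(\ue-\oue)(t)\|_1\le C\sup_{|y|\le\eps}\|u_0(\cdot+y)-u_0\|_1\le C\eps\,|u_0|_{BV}.
\]
\end{theorem}

\begin{proof}
All constants in this proof are absolute.

\step1{Reductions}
Let $\delta$ be the supremum in the middle. The function $\eps^{-1}\int_0^\eps u_0(\cdot+y)\dd y$ is within $\delta$ of $u_0$ in $L^1$ and has variation at most $\delta/\eps$. By $L^1$-contraction it therefore suffices to prove the bound $C\eps|u_0|_{BV}$. By approximation in $L^1_{loc}$ and Fatou's lemma we may assume $u_0'\in C_0^\infty(\R)$. Passing to the variables $(x/\eps,t/\eps)$, we may assume $\eps=1$.

Fix $T>0$ and $\theta\in(0,1)$, and put $\nu=1-\theta$, $z=\partial_\theta u^\theta$. We shall prove
\begin{equation}\label{goal}
\|z(T)\|_1\lesssim\theta^{-5/6}\nu^{-1/2}|u_0|_{BV}.
\end{equation}
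The theorem follows by integrating over $\theta\in(0,1)$.

\step2{Duality}
Since $\cL_1-\cL_0=\cL_1\partial_x^2$, we have
\[
z_t+(bz)_x=\cL_\theta z+\partial_x\cL_1w,\qquad z(0)=0 .
\]
Given $\phi_T\in C_0^\infty(\R)$ with $|\phi_T|\le1$, solve $\phi_t+b\phi_x+\cL_\theta\phi=0$ backwards from $\phi(T)=\phi_T$. Then $\phi$ is Schwartz in $x$, $|\phi|\le1$, and $\psi=\phi_x$ satisfies
\begin{equation}\label{psi}
\psi_t+(b\psi)_x+\cL_\theta\psi=0 .
\end{equation}
Integration by parts gives
\begin{equation}\label{dual}
\int z(T)\phi_T\dd x=\int_0^T\cE(\psi,w)\dd t,
\end{equation}
where
\[
\cE(\psi,w)=-\int\psi\,\cL_1w\dd x=\frac12\iint K(x-y)\big(\psi(x)-\psi(y)\big)\big(w(x)-w(y)\big)\dd x\dd y .
\]

\step3{Localized densities}
Let $I=[s,s+m]\subset[0,T]$. Let $\rho$ denote any solution of the linear equation \eqref{FP} on $[s,T]$ such that $\rho(s)$ is a smooth probability density supported in an interval of length one. For $t>s$, $\rho(t)$ is a strictly positive Schwartz probability density.

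Cutting $w(s)_\pm$ into unit intervals, we see that $w(s)$ is an $L^1$-limit of finite sums $\sum\lambda_j\rho_j(s)$ with $\sum|\lambda_j|\le\|w(s)\|_1$. As \eqref{FP} is an $L^1$-contraction and $\psi$ is bounded,
\begin{equation}\label{split}
\int_I|\cE(\psi,w)|\dd t\le|u_0|_{BV}\,\sup_\rho\int_I|\cE(\psi,\rho)|\dd t .
\end{equation}
Next, $\ddt\int\phi^2\rho\dd x=\int\rho\,(\cL_\theta\phi^2-2\phi\cL_\theta\phi)\dd x\ge2\nu\int\psi^2\rho\dd x$. Therefore
\begin{equation}\label{energy}
\int_s^T\!\!\int\psi^2\rho\dd x\dd t\le\frac1{2\nu}.
\end{equation}
From $|K*\psi|=|K'*\phi|\le1$ we get $|\cE(\psi,\rho)|\le1+(\int\psi^2\rho\dd x)^{1/2}$, and so
\begin{equation}\label{short}
\int_I|\cE(\psi,\rho)|\dd t\lesssim\nu^{-1/2}\qquad\text{if }m\le3 .
\end{equation}
In Steps 4--6 we show that long intervals away from $0$ and $T$ contribute little:
\begin{equation}\label{long}
\int_I|\cE(\psi,\rho)|\dd t\lesssim\theta^{-5/6}\nu^{-1/2}m^{-1/4}\qquad\text{if }1\le m\le s\le T-2m .
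\end{equation}
In this situation \eqref{ole} gives $b_x\le1/m$ on $[s,s+2m]$.

\step4{A convex--concave functional}
Set
\[
g(r)=|r|^{6/5},\qquad h(r)=r+r^{4/5},\qquad F(t)=\int g(\psi)h(\rho)\dd x .
\]
For a convex function $k$ write $\Delta_k(r'|r)=k(r')-k(r)-k'(r)(r'-r)\ge0$. Suppose for the moment that $g$ and $h$ are smooth. Then \eqref{psi} and \eqref{FP} give, for $g=g(\psi)$ and $h=h(\rho)$,
\begin{align*}
g_t+bg_x+\cL_\theta g&=-b_x\psi g'+\nu g''\psi_x^2+\theta\int K(x-y)\Delta_g\big(\psi(y)|\psi(x)\big)\dd y,\\
h_t+(bh)_x-\cL_\theta h&=b_x(h-\rho h')-\nu h''\rho_x^2+\theta\int K(x-y)\Delta_{-h}\big(\rho(y)|\rho(x)\big)\dd y .
\end{align*}
Multiply the first line by $h$ and the second by $g$, add, and integrate. The left side becomes $F'$. The terms with $\nu$ are non-negative. The terms with $b_x$ add up to $-b_xg\,(\frac65\rho+\rho^{4/5})\ge-\frac6{5m}gh$. Using $h(\rho)\ge\rho$, and exchanging $x$ and $y$ in the last term, we find
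\begin{equation}\label{F}
F'\ge-\frac6{5m}F+\theta\iint K(x-y)D\dd x\dd y,
\end{equation}
where
\[
D=\rho(x)\,\Delta_g\big(\psi(y)|\psi(x)\big)+|\psi(y)|^{6/5}\Delta_{-h}\big(\rho(x)|\rho(y)\big)\ge0 .
\]
To justify \eqref{F} in time-integrated form, carry out the computation with
\[
g_\eta=(r^2+\eta^2)^{3/5}-\eta^{6/5},\qquad h_\eta=r+(r+\eta)^{4/5}-\eta^{4/5}.
\]
These satisfy $0\le g_\eta\le g$, $|rg_\eta'|\le\frac65g$ and $0\le rh_\eta'\le h_\eta\le h$. Let $\eta\to0$, using Fatou's lemma for the remainders $\Delta$ and dominated convergence for $F$ and the terms with $b_x$.

\step5{Bound for the dissipation}
The variance $\sigma^2(t)$ of $\rho(t)$ satisfies $\sigma(s)\le1$ and
\[
\ddt\sigma^2=\iint(x-y)\big(b(x)-b(y)\big)\rho(x)\rho(y)\dd x\dd y+2\le\frac2m\sigma^2+2 .
\]
Hence $\sigma^2\lesssim m$ on $[s,s+2m]$. Let $\bar x$ be the mean of $\rho$. The Cauchy--Schwarz inequality with weight $\sigma^2+(x-\bar x)^2$ gives $\int\rho^{1/2}\dd x\le(2\pi\sigma)^{1/2}\lesssim m^{1/4}$.

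By \eqref{energy} there is $t_1\in[s+m,s+2m]$ at which $\int\psi^2\rho\dd x\le1/(2\nu m)$. At this time H\"older's inequality yields
\[
F(t_1)\le\Big(\int\psi^2\rho\dd x\Big)^{3/5}\Big[1+\Big(\int\rho^{1/2}\dd x\Big)^{2/5}\Big]\lesssim\nu^{-3/5}m^{-1/2}.
\]
Multiply \eqref{F} by $e^{6(t-s)/5m}$ and integrate over $[s,t_1]\supset I$. Since $F(s)\ge0$,
\begin{equation}\label{diss}
\int_I\iint K(x-y)D\dd x\dd y\dd t\lesssim\theta^{-1}\nu^{-3/5}m^{-1/2}.
\end{equation}

\step6{From the dissipation to $\cE$}
Consider a pair $(x,y)$ with $\beta:=\rho(x)-\rho(y)>0$ and $\alpha:=|\psi(x)-\psi(y)|>0$. Taylor's formula gives
\begin{align*}
\Delta_g\big(\psi(y)|\psi(x)\big)&\gtrsim\alpha^2\big(\alpha+|\psi(y)|\big)^{-4/5},\\
\Delta_{-h}\big(\rho(x)|\rho(y)\big)&=\frac4{25}\int_{\rho(y)}^{\rho(x)}(\rho(x)-r)\,r^{-6/5}\dd r\gtrsim\frac{\beta^2}{\rho(x)\rho(y)^{1/5}} .
\end{align*}
For the last bound we kept only the range $0\le r-\rho(y)\le\beta\rho(y)/(2\rho(x))$, where $\rho(x)-r\ge\beta/2$ and $r\le\frac32\rho(y)$.

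If $|\psi(y)|\le\alpha$, the first term of $D$ shows $D\gtrsim\alpha^{6/5}\beta$. Otherwise the geometric mean of the two terms shows
\[
D\gtrsim\alpha\beta\,|\psi(y)|^{1/5}\rho(y)^{-1/10}\ge\alpha^{6/5}\beta\,\rho(y)^{-1/10}.
\]
In both cases
\[
\alpha\beta=(\alpha^{6/5}\beta)^{5/6}\beta^{1/6}\lesssim D^{5/6}\big[\rho(x)(1+\rho(y))\big]^{1/6}.
\]
By symmetry, $|\cE(\psi,\rho)|$ is at most the integral of $K(x-y)\alpha\beta$ over such pairs. Also $\iint K(x-y)\rho(x)(1+\rho(y))\dd x\dd y\le\frac32$, because $K\le\frac12$. H\"older's inequality and \eqref{diss} now give
\[
\int_I|\cE(\psi,\rho)|\dd t\lesssim\big(\theta^{-1}\nu^{-3/5}m^{-1/2}\big)^{5/6}m^{1/6},
\]
which is \eqref{long}.

\step7{Summation}
If $T\le3$ we use \eqref{short} on $[0,T]$. If $T>3$, we cover $[0,T]$ by $[0,1]$, $[T-1,T]$, $[T/3,2T/3]$ and the intervals
\[
[2^j,2^{j+1}],\qquad[T-2^{j+1},T-2^j]\qquad(j\ge0,\ 3\cdot2^j\le T).
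\]
Estimate \eqref{short} applies to the first two intervals and \eqref{long} to all the others. Since $\sum_j2^{-j/4}<\infty$, \eqref{split} bounds the right side of \eqref{dual} by $C\theta^{-5/6}\nu^{-1/2}|u_0|_{BV}$. Taking the supremum over $\phi_T$ proves \eqref{goal}.
\end{proof}

\begin{remark}\label{rem:flux}
The flux entered the estimates only through $b_x\le1/t$. If $f$ is smooth and $0<\kappa_1\le f''\le\kappa_2$ on $[\inf u_0,\sup u_0]$, the maximum principle gives $b_x\le\kappa_2/(\kappa_1t)$. This changes only the Gr\"onwall factors in Step 5. So Theorem \ref{thm:main} holds for such fluxes, with $C$ depending only on $\kappa_2/\kappa_1$.
\end{remark}

The order $\eps$ is attained whenever the inviscid solution forms a shock, however smooth and small the datum is. In particular it is attained for every non-zero $u_0\in L^1(\R)\cap BV(\R)$.

\begin{theorem}[Lower bound]\label{thm:lower}
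Suppose that $u_0\in L^\infty(\R)$ is not a.e.\ equal to a non-decreasing function. Then, for every sufficiently large fixed $t$,
\[
\liminf_{\eps\to0}\ \frac1\eps\sup_{t\le s\le t+\eps}\|(\ue-\oue)(s)\|_1>0 .
\]
\end{theorem}

\begin{proof}
A primitive $U_0$ of $u_0$ is not convex, so $H(y)=U_0(y)+y^2/2t$ is not convex for large $t$. Thus $H$ exceeds its convex envelope by some $\gamma>0$ on a neighbourhood $J$ of a point $y_*$. For every $x$, the function $H_x(y)=H(y)-xy/t$ then satisfies $H_x\ge\min H_x+\gamma$ on $J$.

For $\ue$, the measure $\mu_x$ in \eqref{CH} is proportional to $e^{-H_x/2\eps}\dd y$. Hence $\mu_x(J)\to0$ as $\eps\to0$, uniformly for bounded $x$. Its mean $x-t\ue(x,t)$ equals $y_*$ at some point $x_\eps$ with $|x_\eps-y_*|\le t\|u_0\|_\infty$. The variance of $\mu_{x_\eps}$ is therefore bounded below, and \eqref{CH} gives $\eps\ue_x(x_\eps,t)\le-c<0$ for small $\eps$.

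Assume that the assertion fails along a sequence $\eps\to0$. The functions $\ue(x_\eps+\eps x,t+\eps s)$ are uniformly bounded and solve the Burgers equation with viscosity one for $s>-t/\eps$. By interior regularity a subsequence converges in $C^\infty_{loc}$ to a solution $W$ which is bounded with all its derivatives, and $W_x(0,0)\le-c$. By assumption, $\oue(x_\eps+\eps x,t+\eps s)$ converges to the same $W$, boundedly and in $L^1_{loc}$, for $0<s<1$. So $W$ solves both equations there, and
\[
0=K*W-W-W_{xx}=K*W_{xxxx}.
\]
Thus $W_{xxxx}=0$. A bounded polynomial is constant, so $W_x=0$ for $0<s<1$. This contradicts $W_x(0,0)\le-c$.
\end{proof}

\subsection{Dynamics of the radiative gas model near the $N$-waves}\label{sec:meta}
Theorem \ref{thm:main} and Lemma \ref{lem:visc} already place $\oue$ within $\mathcal O(t^{-1/2}+\eps)$ of a diffusive $N$-wave. The term $\eps$ can be removed by changing $\tau$ by a bounded factor.

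\begin{theorem}[$L^1$-distance between $\oue$ and a diffusive $N$-wave]\label{thm:meta}
Let $u_0\in BV(\R)$ have compact support, and let $p_0,q_0$ be given by \eqref{pq}. For every $\eps\in(0,1]$ there is $\tau_\eps$ with $\eps\lesssim\tau_\eps\lesssim\eps^{-1}$ such that
\[
\|\oue(t)-N^\eps_{p_0,q_0}(t;\tau_\eps)\|_1\lesssim t^{-1/2}\qquad\text{for all }t\ge2 .
\]
\end{theorem}

\begin{proof}
We use the notation of Section \ref{sec:visc}, with $\mu$ from \eqref{mu}.

\step1{Dyadic restarts}
For $k\ge0$ let $s_k=2^k$, and let $u^k$ solve the viscous Burgers equation for $t\ge s_k$ with $u^k(s_k)=\oue(s_k)$. Put $u^{-1}=\ue$. Theorem \ref{thm:main} and Lemma \ref{lem:decay} give $\|(u^{-1}-\oue)(t)\|_1\lesssim\eps$ and
\begin{equation}\label{restart}
\|(u^k-\oue)(t)\|_1\lesssim\eps s_k^{-1/2}\qquad(k\ge0,\ t\ge s_k).
\end{equation}
Let $U^k$ and $\bar U$ be the primitives of $u^k$ and $\oue$ with value $p_0$ at $x=-\infty$. The functions $\Theta^k=e^{-U^k/2\eps}$ solve the heat equation, and $\Theta^{-1}$ is the function $\Theta$ of Section \ref{sec:visc}. Since $|U^k-U^{-1}|\lesssim\eps$, there is $c_0\in(0,1)$, independent of $k$ and $\eps$, with
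\begin{equation}\label{ratio}
c_0\le\Theta^k/\Theta\le1/c_0 .
\end{equation}
Define $g_k=(\Theta^k-\Theta^{k-1})(s_k)/\Theta(s_k)$ for $k\ge0$. Then
\begin{equation}\label{sum}
|g_k|\lesssim\frac1\eps|\bar U-U^{k-1}|(s_k),\qquad\frac{\Theta^n}\Theta(t)=1+\sum_{k=0}^n\cP_{s_k,t}\,g_k\quad(t>s_n).
\end{equation}

\step2{The increments are summable}
We claim that
\begin{equation}\label{gk}
\|g_k\|_\infty\lesssim s_k^{-1/2},\qquad\|g_k\|_1\lesssim s_k^{-1/4}.
\end{equation}
The first bound follows from Step 1. For $k=0$, the function $|\bar U-U^{-1}|(x,1)$ is $\lesssim\eps$. By Lemma \ref{lem:decay} and conservation of mass it is also $\lesssim e^{-(|x|-R')/2\eps}$. Hence $\|g_0\|_1\lesssim1$.

For $k\ge1$ we use the integrated equations, as in \cite{Tadmor,RV}. Write $s=s_{k-1}$, $u=u^{k-1}$ and $E=\bar U-U^{k-1}\in W^{1,1}(\R\times(s,2s))$. Then $E(s)=0$ and
\[
E_t+\tfrac12(\oue+u)E_x=\tfrac1\eps(K_\eps*E-E)+\eps(K_\eps*u_x-u_x)\quad\text{a.e.}
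\]
We have $\oue_x\le1/s$ and, by the maximum principle, $u_x\le1/s$. Multiplying by $\operatorname{sgn}E$ and integrating gives
\[
\ddt\|E\|_1\le\frac1s\|E\|_1+\eps\|K_\eps*u_x-u_x\|_1\le\frac1s\|E\|_1+\eps\min\big\{2\|u_x\|_1,\ \eps^2\|u_{xxx}\|_1\big\}.
\]
We recall a standard smoothing estimate (cf.\ \cite[Section 2]{BB}). If $W_t+WW_x=W_{xx}$, $\|W(0)\|_\infty\le1$ and $|W(0)|_{BV}\le1$, then $\|W_{xxx}(t)\|_1\le C(1+1/t)$. By Lemma \ref{lem:decay}, $\|u(s)\|_\infty\le|u(s)|_{BV}\le\beta:=Cs^{-1/2}$. Writing $u(x,s+r)=\beta W(\beta x/\eps,\beta^2r/\eps)$, we obtain
\[
\eps^2\|u_{xxx}(s+r)\|_1\lesssim\beta^3+\beta\eps/r .
\]
So the minimum above is $\lesssim\beta^3+\beta r^{-3/4}$ at time $s+r$. Gr\"onwall's inequality yields $\|E(2s)\|_1\lesssim\eps(\beta^3s+\beta s^{1/4})\lesssim\eps s^{-1/4}$. This proves \eqref{gk}.

\step3{The limiting mass}
Let $a_k$ be the number given by Lemma \ref{lem:pert}(i) for $g_k$ and $s_k$. Put $a=\sum_{k\ge0}a_k$, so that $|a|\lesssim1$. For $t\ge2$ choose $n$ with $s_n\le t/2<s_{n+1}$. Then $\sum_{k>n}|a_k|\lesssim t^{-1/2}$, and \eqref{sum}, \eqref{gk} and Lemma \ref{lem:pert}(i) give
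\begin{equation}\label{expand}
\frac{\Theta^n}\Theta(t)=1+a\,\omega_2(t)+\zeta,\qquad\|\zeta\|_\infty\le|\zeta|_{BV}\lesssim\frac1{\eps\sqrt t}.
\end{equation}
Here we used $\zeta(-\infty)=0$.

We may assume $1+a\ge c_0/2$. To see this, suppose first that $p_0,q_0>0$, and evaluate \eqref{expand} at $(x,t)=(0,\eps^{-3})$. There $\Theta_2\gtrsim\eps^2$, while $\Theta_1+\Theta_3$ is exponentially small. Thus $\omega_2\to1$ and $\zeta\to0$ as $\eps\to0$, and \eqref{ratio} gives $1+a\ge c_0/2$ for $\eps\le\eps_0(u_0)$. If $\eps>\eps_0$ or $\min\{p_0,q_0\}=0$, then Lemma \ref{lem:pert}(ii) allows us to absorb $a\omega_2$ into $\zeta$. In these cases \eqref{expand} holds with $a=0$.

\step4{Conclusion}
The function $\Theta^*=(1+a\omega_2)\Theta$ is the one that Section \ref{sec:visc} associates with the positive measure $(1+a)\mu$. Let $v^*=-2\eps\partial_x\ln\Theta^*$. Both $1+a\omega_2$ and $1+a\omega_2+\zeta$ are at least $c_0/2$, and $|a\omega_2|_{BV}\lesssim1$. Therefore
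\[
\|(u^n-v^*)(t)\|_1=2\eps\,\big|\ln(1+a\omega_2+\zeta)-\ln(1+a\omega_2)\big|_{BV}\lesssim\eps|\zeta|_{BV}\lesssim t^{-1/2}.
\]
Together with \eqref{restart} for $k=n$ and Lemma \ref{lem:visc} for $v^*$, this proves the estimate with $\tau_\eps=(1+a)^2A^2/(4\pi\eps)$. The bounds on $\tau_\eps$ follow from \eqref{mu}.
\end{proof}

We can now compare $\oue$ with the two profiles used in \cite{RV}, namely the sharp $N$-wave and the diffusive one with $\tau=\eps^{-1}$.

\begin{corollary}[Onset and lifetime of the $N$-wave]\label{cor}
Let $u_0\in BV(\R)$ have compact support, and put $\ell=\min\{\eps\ln t,p_0,q_0\}$. For all $t\ge2$,
\[
\|\oue(t)-N^\eps_{p_0,q_0}(t;\eps^{-1})\|_1+\|\oue(t)-N_{p_0-\ell,q_0-\ell}(t)\|_1\lesssim t^{-1/2}+\eps\ln(2/\eps).
\]
In particular $\|(\oue-N_{p_0,q_0})(\eps^{-1})\|_1\lesssim\eps^{1/2}$, and for every $\gamma>0$
\[
\lim_{\eps\to0}\|(\oue-N_{p_0,q_0})(e^{\gamma/\eps})\|_1=2\min\{\gamma,p_0,q_0\}.
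\]
\end{corollary}

\begin{proof}
We have $|\ln\tau_\eps|\lesssim\ln(2/\eps)$. So the first estimate follows from Theorem \ref{thm:meta}, \eqref{lip}, \eqref{shift} and Lemma \ref{lem:sharp}. The other two follow from it because $\|(N_{p_0-\ell,q_0-\ell}-N_{p_0,q_0})(t)\|_1=2\ell$.
\end{proof}

\begin{remark}[Optimality]\label{rem:sharp}
The rates $t^{-1/2}$ and $\eps^{1/2}$ cannot be improved, even for small data in $C_0^\infty(\R)$. Take an odd datum of this kind with $p_0=q_0>0$, let $\bar v$ be the odd solution of \eqref{rad} that it generates, and fix $0<\gamma<p_0$. By Corollary \ref{cor} there is $t_1$ such that, for small $\eps$ and $t_1\le t\le e^{\gamma/\eps}$, the integral of $\bar v(t)$ over $[0,2\lceil\sqrt{p_0t}\,\rceil]$ is at least $(p_0-\gamma)/2$. Some interval of length two then carries mass $\gtrsim t^{-1/2}$, and hence
\[
\|\bar v(\cdot-1,t)-\bar v(\cdot+1,t)\|_1\gtrsim t^{-1/2}.
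\]
The function inside the norm is twice the even part of the solution $\oue=\bar v(\cdot-1,\cdot)$, which has the same $p_0$ and $q_0$. On this whole time interval $\oue(t)$ is therefore at distance $\gtrsim t^{-1/2}$ from every odd function. This includes $N_{p_0,q_0}(t)$ and $N^\eps_{p_0,q_0}(t;\tau)$ for every $\tau$.
\end{remark}

\section{Conclusions}
The viscous Burgers equation approximates the radiative gas model to first order in $\eps$, uniformly in time and for all data of bounded variation. This order is exact once a shock forms. For compactly supported data the radiative solution approaches one diffusive $N$-wave at the optimal rate $t^{-1/2}$, uniformly in $\eps$. Up to errors of order $t^{-1/2}+\eps\ln(2/\eps)$, each lobe has lost the mass $\eps\ln t$ at time $t$, until the smaller one is exhausted at $\eps\ln t=\min\{p_0,q_0\}$. Our argument depends on Oleinik's inequality, and we do not know whether an analogue of Theorem \ref{thm:main} holds for non-convex fluxes.

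\appendix
\section{Appendix}\label{app}
We prove Lemmas \ref{lem:sharp}--\ref{lem:pert} and Lemma \ref{lem:decay}.

\begin{proof}[Proof of Lemma \ref{lem:sharp}]
By \eqref{shift} we may assume $\tau=t$, and by the scaling $x\mapsto x/\sqrt t$ also $t=1$. Then $l=\min\{0,p,q\}$. The function
\[
W(x)=\min\big\{p+\tfrac12x_+^2,\ \tfrac12x^2,\ q+\tfrac12x_-^2\big\}
\]
equals $\min\{l+x^2/2,q\}$ for $x\ge0$ and $\min\{l+x^2/2,p\}$ for $x\le0$. Hence $W'=N_{p-l,q-l}(1)$. We use the Gaussian bounds
\[
\frac{c\,e^{-x_+^2/4\eps}}{1+x_+/\sqrt\eps}\le\int_x^\infty G(y,1)\dd y\le e^{-x_+^2/4\eps}.
\]
If the first entry attains the minimum in $W$, then $x_+^2\le2|p-q|$, and symmetrically for the third. It follows that $c\sqrt\eps\le\tilde\Theta e^{W/2\eps}\le3$, with $c$ depending only on $|p-q|$. So $Z=-2\eps\ln\tilde\Theta-W$ satisfies $\|Z\|_\infty\le C\eps\ln(2/\eps)$.

By \eqref{CH}, $Z$ is concave on the support of $W'$. Outside this interval $Z'=N^\eps_{p,q}$ has at most one zero, since $\tilde\Theta_x$ is a Gaussian times a non-constant affine function. Thus $Z$ has at most six intervals of monotonicity, and $\|Z'\|_1\le12\|Z\|_\infty$.
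\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:visc}]
Tildes refer to $\tilde v=N^\eps_{p_0,q_0}(t;\tau)$, so that $\tilde\Theta_2=AG$. Put $V_i=-2\eps\ln\Theta_i$.

\step1{Pointwise bounds}
We have $V_1=\tilde V_1(\cdot+R)$ and $V_3=\tilde V_3(\cdot-R)$. The functions $\tilde\Theta_i$ are log-concave in $x$, so $0\le\partial_x\tilde v_i\le1/t$. Moreover $|\tilde v_i(0,t)|\le2\sqrt{\eps/t}$. For $i=2$ we use \eqref{CH} and the support of $\mu$. Altogether, for $i=1,2,3$,
\begin{equation}\label{pt}
|v_i-\tilde v_i|\le\frac Rt,\qquad|v_i|+|\tilde v_i|+|V_i-\tilde V_i|\lesssim\frac{|x|+\sqrt t}t .
\end{equation}
For $x\ge2R$ we have $\Theta_3\ge\frac12e^{-q_0/2\eps}$, $\Theta_1\le e^{-x^2/4\eps t}$ and $\Theta_2\le A(4\pi\eps t)^{-1/2}e^{-x^2/16\eps t}$. Hence there is $\Lambda\ge2R$, independent of $\eps$ and $t$, such that
\begin{equation}\label{tail}
\frac{\Theta_1}{\Theta_3}\le\Gamma:=e^{-x^2/32\eps t},\qquad\frac{\Theta_2}{\Theta_3}\le\frac\Gamma{\sqrt t}\qquad\text{for }x\ge X:=\Lambda\sqrt t .
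\end{equation}
The same holds with tildes, and for $x\le-X$ with the indices $1$ and $3$ exchanged.

\step2{Inner integral}
On $[-X,X]$ we have $|V_i-\tilde V_i|\le\delta$ with $\delta\lesssim t^{-1/2}$. So the quotients $\Theta_i/\Theta_2$ and $\tilde\Theta_i/\tilde\Theta_2$ differ by at most a factor $e^{\delta/\eps}$. By \eqref{S}, both $\tilde v$ and $\sum\omega_i\tilde v_i=S(\Theta_1/\Theta_2,\Theta_3/\Theta_2)$ lie between $N^\eps_{p_0+2\delta,q_0-2\delta}$ and $N^\eps_{p_0-2\delta,q_0+2\delta}$ there. With \eqref{lip} and \eqref{pt} we get
\[
\int_{-X}^X|v-\tilde v|\dd x\le8\delta+\frac{2XR}t\lesssim t^{-1/2}.
\]

\step3{Tail integral}
Let $x\ge X$. The weights $\omega_i$ are Lipschitz functions of the two quotients in \eqref{tail}. Using $|r-r'|\le\max\{r,r'\}|\ln r-\ln r'|$ and \eqref{pt}, we find $|\omega_i-\tilde\omega_i|\lesssim\Gamma x/(\eps t)$. Consequently
\[
|v-\tilde v|\lesssim|v_3-\tilde v_3|+\Gamma\Big(\frac1t+\frac{x^2}{\eps t^2}\Big).
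\]
The second term has integral $\lesssim\sqrt{\eps/t}$. Since $\tilde v_3$ increases to $0$, the integral of the first over $(X,\infty)$ equals $\int_{X-R}^X|\tilde v_3|\dd x\lesssim t^{-1/2}$. The region $x\le-X$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pert}]
We use \eqref{pt} and \eqref{tail}. Put $\|g\|=\|g\|_1+\|g\|_\infty$ and $\lambda=1-s/t\ge\frac12$. Completing the square gives
\begin{equation}\label{bridge}
G(x-y,t-s)\,G(y-z,s)=G(x-z,t)\,G\big(y-\lambda z-(1-\lambda)x,\lambda s\big).
\end{equation}
We split $\cP_{s,t}g$ into three parts according to $\Theta(s)=\sum\Theta_i(s)$.

\step1{Outer parts}
We first note that
\begin{equation}\label{B}
B(x):=\frac{e^{-q_0/2\eps}}{\Theta(x,t)}\,\sup_{z\ge R}G(x-z,t)\lesssim\frac1{\eps\sqrt t}\qquad(t\ge1).
\end{equation}
For $x\ge R$ this follows from $\Theta\ge\frac12e^{-q_0/2\eps}$. For $x<R$ we have $B=\partial_x\Theta_3/\Theta=\omega_3|v_3|/2\eps$, and we apply \eqref{pt}, together with $\omega_3\le\Gamma$ when $x\le-X$.

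The part coming from $\Theta_3$ is $\int k(x,y)g(y)\dd y$, where
\[
k(x,y)=G(x-y,t-s)\,\Theta_3(y,s)/\Theta(x,t).
\]
Integrating \eqref{bridge} over $z\ge R$ shows $k\le B/\lambda$. By \eqref{CH}, $2\eps\partial_x^2\ln k=v_x-1/(t-s)<0$. So $k(\cdot,y)$ is unimodal, and its variation is at most twice its supremum. This part therefore has variation $\lesssim\|g\|_1/(\eps\sqrt t)$. The part coming from $\Theta_1$ is symmetric.

\step2{Middle part}
By \eqref{bridge} the remaining part is $\omega_2\chi$, where
\[
\chi(x)=\int\big(G(\lambda s)*g\big)\big(\lambda z+(1-\lambda)x\big)\dd\mu_x(z).
\]
Here $\mu_x$ is the probability measure proportional to $e^{(2xz-z^2)/4\eps t}\dd\mu(z)$ on $[-R,R]$. Define $a=A^{-1}\int G(s)*g\dd\mu$. This number does not depend on $t$, and $|a|\le\|g\|_\infty$.

We have $\|G_x(r)\|_\infty\lesssim(\eps r)^{-1}$ and $\|G_t(r)\|_\infty\lesssim\eps^{-1/2}r^{-3/2}$. Differentiating the integrand and the measure gives
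\[
|\chi'|\lesssim\frac st\,\frac{\|g\|_1}{\eps s}+\frac{R\|g\|_\infty}{\eps t}\lesssim\frac{\|g\|}{\eps t}.
\]
To pass from $\chi(0)$ to $a$, replace in turn the measure by $\mu/A$, the point $\lambda z$ by $z$, and the time $\lambda s$ by $s$. This gives
\[
|\chi(0)-a|\lesssim\frac{R^2\|g\|_\infty}{\eps t}+\frac{R\|g\|_1}{\eps t}+\frac{\sqrt s\,\|g\|_1}{\sqrt\eps\,t}\lesssim\frac{\|g\|}{\eps\sqrt t}.
\]
By \eqref{tail}, $\int\omega_2\dd x\lesssim\sqrt t$, and the probability densities $-\partial_x\omega_1$ and $\partial_x\omega_3$ have first absolute moments $\lesssim\sqrt t$. Since $|\partial_x\omega_2|\le\partial_x\omega_3-\partial_x\omega_1$, we conclude that
\[
|\omega_2(\chi-a)|_{BV}\lesssim\frac{\|g\|}{\eps t}\int\Big(\omega_2+(|x|+\sqrt t)\,|\partial_x\omega_2|\Big)\dd x\lesssim\frac{\|g\|}{\eps\sqrt t}.
\]
This proves (i).

\step3{Proof of (ii)}
By symmetry let $q_0\lesssim\eps$. Since $|\omega_2|_{BV}\le2$, we may assume $t\ge\eps^{-2}$. Then $G(x-z,t)\lesssim G(x-R,t)$ for $|x|\le X$ and $|z|\le R$, so $\omega_2\lesssim B$ on $[-X,X]$. Elsewhere $\omega_2\le t^{-1/2}$ by \eqref{tail}. Hence $\|\omega_2\|_\infty\lesssim1/(\eps\sqrt t)$ by \eqref{B}.

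For $0<r<1$, the function $\Theta_2-r\Theta$ is the Gaussian convolution of a measure with sign pattern $(-,+,-)$. Such a convolution does not increase the number of sign changes \cite{Karlin}. So $\omega_2$ crosses each level at most twice, and the coarea formula gives $|\omega_2|_{BV}\le2\|\omega_2\|_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
By approximation it suffices to prove both bounds for $u=u^\theta$, uniformly in $\theta<1$, when $u_0$ is smooth and supported in $[-R,R]$. The constants will depend only on $R$ and $|u_0|_{BV}$.

\step1{Decay of the variation}
We follow the moment argument of \cite[Appendix]{RV}. Let $w=u_x$ and $M(t)=\int x^2|w|\dd x$. Kato's inequality $|w|_t+(u|w|)_x\le\cL_\theta|w|$ gives
\[
M'\le2\|u\|_\infty\|w\|_1^{1/2}M^{1/2}+2\eps\|w\|_1 .
\]
In particular $M(1)\lesssim1$. From $w\le1/t$ we get $\|u\|_\infty^2\le2\|u_0\|_1/t$. Since $\int w\dd x=0$, we also get $\|w\|_1=2\int w_+\dd x\le4r/t+2M/r^2$ for all $r>0$. The choice $r=(Mt)^{1/3}$ yields $\|w\|_1\le6M^{1/3}t^{-2/3}$, and thus
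\[
M'\lesssim t^{-5/6}M^{2/3}+t^{-2/3}M^{1/3}.
\]
A large multiple of $t^{1/2}$ is a strict supersolution for $t\ge1$. Hence $M\lesssim t^{1/2}$ and $\|w\|_1\lesssim t^{-1/2}$.

\step2{Tails}
The weights $\xi=e^{\pm x/2\eps}$ satisfy $|\xi'|\le\xi/2\eps$ and $\cL_\theta\xi\le\xi/3\eps$. So do their truncations $\min\{\xi,n\}$. Test $|u|_t+(u|u|/2)_x\le\cL_\theta|u|$ with the truncations and let $n\to\infty$. This gives
\[
\int e^{\pm x/2\eps}|u(x,1)|\dd x\le e^{R'/2\eps}\|u_0\|_1,\qquad R'=R+1+\|u_0\|_\infty,
\]
and the tail bound follows.
\end{proof}

\end{document}
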